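\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[definition]{\sc Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\II}{\overline{\mathbb{R}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\DeclareMathOperator{\lin}{lin}

\title{The higher diagonals of the operahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the bot-top diagonal of a polytope, together with G.~Laplante-Anfossi's universal formula for it, to all arities and all higher homotopies. The higher diagonals are cellular maps defined by lexicographic optimization, and their images are Pareto sets. They make the integral chains on any polytope into an explicit $E_\infty$-coalgebra. On the operahedra they are all compatible with the operad structure. The tensor product of homotopy operads, and in particular of $A_\infty$-algebras, is thus associative and commutative up to coherent homotopies given by closed formulas. Over $\QQ$, an averaged version gives tensor products of symmetric, cyclic and modular operads up to homotopy.
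\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{State of the art}
The tensor product of two $A_\infty$-algebras is governed by a diagonal on the chains of the associahedra, written down by S.~Saneblidze and R.~Umble \cite{SU} and by M.~Markl and S.~Shnider \cite{MS}. N.~Masuda, H.~Thomas, A.~Tonks and B.~Vallette \cite{MTTV} lifted it to a map of spaces by means of fiber polytopes \cite{BS}. On chains, their method is the fan displacement rule of \cite{FS}.

G.~Laplante-Anfossi then computed the image of such a diagonal for an arbitrary polytope \cite[Theorem 1.26]{LA}. He proved that the operahedra form a cellular operad with a compatible diagonal \cite[Theorem 4.18]{LA}, and deduced a tensor product of non-symmetric homotopy operads. B.~Delcroix-Oger, G.~Laplante-Anfossi, V.~Pilaud and K.~Stoeckl \cite{DLPS} showed that there are exactly two geometric tensor products of this kind respecting the generalized Tamari order, and that they are $\infty$-isotopic. They also enumerated the faces of the iterated diagonals of the permutahedra.

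These tensor products are neither associative nor commutative. In fact no diagonal of the operad $A_\infty$ is coassociative \cite[Theorem 13]{MS}. G.~Laplante-Anfossi and T.~Mazuir \cite{LAM} proved that both properties hold up to homotopy, and suggested that a homotopy symmetric monoidal structure should exist. As for the diagonal itself, abstract existence is a matter of acyclic models, and the difficulty is to give formulas.

According to S.~Arkhipov and D.~Poliakova \cite{AP}, the question of which higher structure the diagonals fit into goes back to J.-L.~Loday. They propose a conjectural answer over $\mathbb F_2$ for ``short'' polytopes, and verify it for simplices, cubes and polygons, but the associahedra are not short. They also point out an obstacle: $A_\infty$-coalgebras have no strict tensor product, so it is unclear what compatibility with an operad structure should mean. Explicit $E_\infty$-structures are known for simplices and cubes \cite{McS,BF,MM,KM}. We know of none for general polytopes, or for the associahedra.

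\subsection*{Present results}
We give such formulas for every polytope, in all arities and degrees.

\begin{enumerate}
\item \emph{Universal formula} (Theorem~\ref{thm:universal}). For any polytope $P$ we construct cellular maps from $(\text{cube})\times P$ to $P^k$, and we determine their images and the induced chain maps, signs included. The bot-top diagonal is the case of a $0$-dimensional cube and $k=2$.
\item \emph{Coherence} (Theorem~\ref{thm:words}, Corollaries~\ref{cor:Einfty} and~\ref{cor:Ainfty}). These maps compose strictly, and are indexed by the cells of contractible complexes of words. They give $E_\infty$- and $A_\infty$-coalgebra structures on the integral chains of~$P$.
\item \emph{Operahedra} (Theorem~\ref{thm:main}, our main result). All the higher diagonals of the operahedra are morphisms of operads, topologically and over $\ZZ$. The obstacle above is overcome by giving each edge of a tree its own homotopy parameter. This yields all the coherences of the tensor product of \cite{LA} (Corollary~\ref{cor:tensor}).
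\item \emph{Symmetries} (Theorem~\ref{thm:sym}). Over $\QQ$ the whole structure can be made equivariant, with a strictly cocommutative diagonal. This removes the restriction to non-symmetric operads. Every prime has to be inverted for this (Proposition~\ref{prop:primes}).
\end{enumerate}

The bot-top diagonal maximizes a linear form on the fibers of the barycenter map. We optimize a list of linear forms in turn, and pursue each of them only up to a threshold. The thresholds are the homotopy parameters. This device is known in operations research as lexicographic goal programming \cite{Ij}. Our words are inspired by the surjection operad \cite{McS,BF}. Geometric descriptions of the cup-$i$ coproducts of a simplex were given in \cite{Ta,LAW}.

\subsection*{Future directions}
Three points are left open. First, our $E_\infty$-structure is an action of a category of operators in the sense of \cite{MT}. Only its $A_\infty$ part is presented as an action of a strict operad. Second, the topological form of Theorem~\ref{thm:main} records the weights of the Loday realizations as colors. This makes the composition maps affine, in place of the fractal maps of \cite{LA}, and we do not claim compatibility with the latter. On chains the weights play no role, and the operad is exactly the one of \cite{LA}. Third, we do not treat the composition of $\infty$-morphisms.

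\subsection*{Conventions}
We write $C(X)$ for the integral cellular chains of $X$. A generator is an oriented cell, and the Koszul sign rule is used throughout. For a face $F$ of a polytope $P$, we write $\lin F$ for its direction space and $T_FP$ for its tangent cone, spanned by $P-x$ for $x$ in the relative interior of $F$. Polytopes with the same normal fan have the same direction spaces and tangent cones, and we identify their chain complexes. The interval $\II=[-\infty,+\infty]$ has two vertices and one edge, oriented increasingly.

\section{Higher diagonals of a polytope}

In this section we define the higher diagonals pointwise and compute their cellular images. We then study their behavior under products, composition and projections.

\subsection{Pointwise description}
Let $E$ be a finite set and let $P\subset\RR^E$ be a polytope. Let $I$ be a non-empty finite set, with positive \emph{masses} $(\lambda_i)_{i\in I}$. For $x\in(\RR^E)^I$ and $\emptyset\neq S\subset I$, consider the barycenter
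\[x_S=\sum_{i\in S}\lambda_ix_i\Big/\sum_{i\in S}\lambda_i\ .\]
A vector $d\in(\RR^E)^I$ is \emph{balanced} if $d_I=0$.

\begin{problem}
Construct cellular homotopies of all orders between the approximations of the iterated diagonal $P\to P^I$, and describe their images.
\end{problem}

\begin{definition}[Program]
A \emph{goal} $(S,\xi)$ is a linear form $x\mapsto\xi(x_S)$ on $(\RR^E)^I$, where $\xi$ is a linear form on $\RR^E$. A \emph{program} on $I$ is a sequence of goals $L=(\ell_1,\dots,\ell_m)$, each declared \emph{solid} or \emph{floating}, such that no non-zero balanced vector is killed by all the solid goals.
\end{definition}

We write $r$ for the number of floating goals. The \emph{faces} of $L$ are the programs obtained by deleting some floating goals and making some others solid.

\begin{definition}[Higher diagonal]\label{def:Phi}
Let $z\in P$. Let $\theta\in\II^r$ assign a threshold $\theta_j$ to each floating goal, and put $\theta_j=+\infty$ if $\ell_j$ is solid. Define $Y_0=\{x\in P^I\mid x_I=z\}$ and
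\[Y_j=\{x\in Y_{j-1}\mid \ell_j(x)\geq c_j\},\qquad c_j=\min\Big(\theta_j,\ \max_{Y_{j-1}}\ell_j\Big)\ .\]
These polytopes are non-empty. Every solid goal is constant on $Y_m$, so $Y_m$ is a single point, denoted by $\Phi_L(\theta,z)$.
\end{definition}

A threshold $-\infty$ has the effect of deleting the goal, and a threshold $+\infty$ that of making it solid. So the restrictions of $\Phi_L:\II^r\times P\to P^I$ to the faces of the cube are the maps $\Phi_{L'}$, for $L'$ a face of $L$. If $z$ lies in a face $F$, then $Y_0\subset F^I$. So $\Phi_L$ restricts on $\II^r\times F$ to the higher diagonal of $F$. In particular it agrees with the set-theoretic diagonal over the vertices of $P$.

\begin{example}[The bot-top diagonal]\label{ex:bottop}
Take $I=\{1,2\}$ with equal masses, and the solid goals $(\{2\},\xi_1),\dots,(\{2\},\xi_n)$ for a basis $(\xi_a)$ of linear forms. Then $x_2$ is the lexicographic maximum of $P\cap(2z-P)$. If $\xi_1=\langle\vec v,-\rangle$ and $\vec v$ orients $P$ positively, this is the bot-top diagonal of \cite[Proposition 1.15]{LA}.

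Now let the $\xi_a$ be the coordinates. Only finitely many edge directions occur among the polytopes $P\cap(2z-P)$. So we obtain the bot-top diagonal of $\vec v=(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$ for small $\varepsilon>0$. This is a principal orientation vector in the sense of \cite[Definition 3.15]{LA}.
\end{example}

\subsection{Universal formula}

\begin{definition}[Efficient face]
A balanced vector $d$ is \emph{improving} for $L$ if there is a solid goal $\ell_j$ with $\ell_j(d)>0$ and $\ell_h(d)\geq0$ for all $h<j$. A face $G=\prod_{i\in I}F_i$ of $P^I$ is \emph{efficient} if its tangent cone $\prod_iT_{F_i}P$ contains no improving vector. We write $K_L$ for the union of the efficient faces.
\end{definition}

Tangent cones shrink on passing to subfaces, so the efficient faces form a subcomplex. A point $x$ lies in $K_L$ if and only if $y-x$ is improving for no $y\in P^I$. Consider the affine map
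\[\pi_L:P^I\to\RR^r\times P,\qquad x\mapsto\big((\ell_j(x))_{j\text{ floating}}\,,\ x_I\big)\ .\]

\begin{theorem}[Universal formula for the higher diagonals]\label{thm:universal}
Let $L$ be a program and let $F$ be a face of $P$.
\begin{enumerate}
\item The map $\Phi_L$ is continuous, and $\Phi_L\circ\pi_L$ is the identity on $K_L$.
\item We have $\Phi_L(\II^r\times F)=K_L\cap F^I$, and $\Phi_L$ is cellular.
\item The induced chain map sends the cell $\II^r\times F$ to
\[\triangle_L(F)=\sum_{\substack{G\subset F^I\ \mathrm{efficient}\\ \dim G=r+\dim F}}G\ ,\]
where $G$ is oriented by the isomorphism $\lin G\to\RR^r\times\lin F$ induced by $\pi_L$.
\item This chain map depends on $P$ only through its normal fan, and does not depend on the masses.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $Y_j$ is a non-empty polytope $\{Ax\leq b\}$ with a fixed matrix $A$. Since $P$ is bounded, the thresholds can be truncated to a bounded interval, so that $b$ is finite. By Hoffman's theorem \cite{Ho}, such polytopes depend continuously on $b$ for the Hausdorff distance. By induction on $j$, the polytope $Y_j$ therefore depends continuously on $(\theta,z)$.

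Let $x\in K_L$ and $(\theta,z)=\pi_L(x)$. We show by induction that $c_j=\ell_j(x)$ for all $j$. Suppose that this holds below $j$, so that
\[Y_{j-1}=\{y\in Y_0\mid\ell_h(y)\geq\ell_h(x)\text{ for all }h<j\}\ni x\ .\]
If $\ell_j$ is floating, then $c_j=\theta_j=\ell_j(x)$. If $\ell_j$ is solid, then $x$ maximizes it on $Y_{j-1}$, since otherwise some $y-x$ would be improving. Hence $x\in Y_m$.

(2) Point (1) gives $K_L\cap F^I\subset\Phi_L(\II^r\times F)$. Conversely, let $x=\Phi_L(\theta,z)$, and suppose that $y-x$ is improving for some $y\in P^I$, with solid goal $\ell_j$. Then $y\in Y_{j-1}$ and $\ell_j(y)>\ell_j(x)$, which contradicts $x\in Y_j$. So $x\in K_L$.

By (1), the map $\pi_L$ embeds $K_L\cap F^I$ into $\RR^r\times F$. This complex thus has dimension at most $r+\dim F$. The same holds for the faces of $L$, so $\Phi_L$ is cellular.

(3) By (2), only efficient faces of $F^I$ can occur. Let $G$ be one of dimension $r+\dim F$. Since $\pi_L$ is injective on $G$, it induces an isomorphism $\lin G\to\RR^r\times\lin F$. Let $x$ be in the relative interior of $G$. We claim that $\pi_L(x)$ is its only preimage in $\II^r\times F$.

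Suppose that $x=\Phi_L(\theta,z)$, so that $z=x_I$, and let $\ell_j$ be floating. Choose a balanced $d\in\lin G$ with $\ell_j(d)=1$ which is killed by the other floating goals. Let $\ell_h$ be the first solid goal with $\ell_h(d)\neq0$. Neither $d$ nor $-d$ is improving, which forces $h>j$ and $\ell_h(d)<0$. For small $\varepsilon>0$ we have $x+\varepsilon d\in Y_{j-1}$. Hence $\max_{Y_{j-1}}\ell_j>\ell_j(x)\geq c_j$, and so $\theta_j=c_j\leq\ell_j(x)$. If this inequality were strict, the point $x-\varepsilon d$ would lie in $Y_{h-1}$ and have a larger value of $\ell_h$ than $x$. This is impossible, and the claim follows.

Over the interior of $G$, the map $\Phi_L$ is therefore a homeomorphism with inverse $\pi_L$. Its degree is $+1$ for the stated orientation.

(4) The formula only involves direction spaces and tangent cones. The substitution $d_i\mapsto\lambda_id_i$ preserves these, as well as orientations. It turns each goal, and the form $d_I$, into a positive multiple of its analogue for equal masses.
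\end{proof}

\subsection{Products, composition and counit}

\begin{proposition}[Products]\label{prop:product}
Let $P=P'\times P''\subset\RR^{E'}\times\RR^{E''}$, and let $L$ be a shuffle of a program $L'$ for $P'$ and a program $L''$ for $P''$. Then $\Phi_L=\Phi_{L'}\times\Phi_{L''}$.
\end{proposition}

\begin{proof}
The polytope $Y_0$ is a product, and each step cuts only one of its two factors.
\end{proof}

Let $f:I\to J$ be a surjection, and give each element of $J$ the total mass of its fiber. For a program $L$ on $J$, we write $f^*L$ for the sequence obtained by replacing each goal $(S,\xi)$ by $(f^{-1}S,\xi)$.

\begin{proposition}[Composition]\label{prop:composition}
Let $L$ be a program on $J$, and let $M_j$ be a program on $f^{-1}(j)$ for each $j\in J$. Let $M$ be a shuffle of $f^*L$ and the $M_j$. Suppose that, for each non-empty $M_j$, any balanced vector $d$ on $J$ which is killed by the solid goals of $L$ preceding the first goal of $M_j$ has $d_j=0$. Then $M$ is a program, and
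\[\Phi_M=\Big(\prod_{j\in J}\Phi_{M_j}\Big)\circ\Phi_L\ ,\]
each goal keeping its threshold. The hypothesis holds whenever $f^*L$ comes first.
\end{proposition}

\begin{proof}
Let $p$ send $x$ to the family of its barycenters over the fibers of $f$. This map sends $P^I$ onto $P^J$, preserves the total barycenter, and pulls $L$ back to $f^*L$. A balanced vector $d$ killed by the solid goals of $M$ has $p(d)=0$. It is then balanced on each fiber, hence zero. So $M$ is a program.

We claim that, at each step of $M$, the current polytope is the set of points $x$ such that
\begin{itemize}
\item $p(x)$ lies in the current polytope $Y$ of $L$, and
\item for each $M_j$ already started, $x|_{f^{-1}(j)}$ lies in the current polytope $Y^j$ of $M_j$, run at the point $p(x)_j$.
\end{itemize}
By hypothesis, the $j$th component is constant on $Y$ from the moment $M_j$ starts. The set just described therefore projects onto $Y$ and onto each $Y^j$. So the next goal has the same maximum on it as in its own program, and the claim follows by induction. At the last step it is the stated formula.
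\end{proof}

\begin{proposition}[Counit]\label{prop:counit}
Let $\emptyset\neq J\subset I$. Let $L|_J$ be obtained by replacing each goal $(S,\xi)$ by $(S\cap J,\xi)$, and discarding it if $S\cap J=\emptyset$. Then $L|_J$ is a program. The maps $\mathrm{pr}_J\circ\Phi_L$ and $\Phi_{L|_J}$, the latter regarded as constant in the discarded thresholds, induce the same chain map.
\end{proposition}

\begin{proof}
Extension by zero preserves balanced vectors, and multiplies the value of each goal by a positive constant. Hence $L|_J$ is a program, and $\mathrm{pr}_J(K_{L'})\subset K_{L'|_J}$ for every face $L'$ of $L$. Both chain maps thus send the $q$-cell indexed by $(L',F)$ to a $q$-chain of $K_{L'|_J}\cap F^J$. This complex embeds into $\RR^q$, so it has no non-zero reduced $q$-cycle. If the two maps agree below dimension $q$, the difference of their values on our cell is such a cycle. We conclude by induction on $q$.
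\end{proof}

\section{The $E_\infty$-coalgebra of a polytope}

In this section we index higher diagonals by words which do not depend on the polytope. The words form contractible complexes, and this is what expresses coherence.

\subsection{The category of words}

\begin{definition}[Word]
A \emph{word} over a map of finite sets $f:I\to J$ is a finite sequence of non-empty subsets of $I$, called \emph{letters}. Each letter is contained in a fiber of $f$ and is declared solid or floating. The indicator functions of the solid letters and of the fibers are required to span $\RR^I$. When $J$ is a point, we speak of a word \emph{on} $I$.
\end{definition}

We mark floating letters with a tilde. Faces are defined as for programs. Gluing a cube $\II^r$ for each word with $r$ floating letters gives a CW complex $\W(f)$. Its points are words whose letters carry thresholds, a letter being deleted when its threshold reaches $-\infty$. A word $W'$ over $f$ has a subword $W'_j$ on each fiber $f^{-1}(j)$.

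Let $W$ be a word over $g:J\to K$. Take the preimages under $f$ of its letters, discard the empty ones, and append $W'$. The result is a word $W\circ W'$ over $gf$. This defines a strictly associative cellular composition $\W(g)\times\W(f)\to\W(gf)$, with the empty words as identities.

\begin{proposition}\label{prop:contractible}
Every complex $\W(f)$ is contractible. When $J$ is a point, the symmetric group of $I$ acts freely on its cells.
\end{proposition}

\begin{proof}
Let $w_0$ list the singletons of $I$ in some order. First place $w_0$ in front of a point $w$, and raise its thresholds from $-\infty$ to $+\infty$. Then replace each threshold $\theta_j$ of $w$ by $\min(\theta_j,\theta)$, and lower $\theta$ from $+\infty$ to $-\infty$. This contracts $\W(f)$ to $w_0$. A permutation which fixes a word on $I$ fixes a spanning set of $\RR^I$, so it is the identity.
\end{proof}

So $\W$ is a topological category equivalent to the category of finite sets. Allowing partially defined maps, and discarding the letters outside their domain, turns it into a category of operators \cite{MT} equivalent to that of the commutative operad.

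\begin{definition}[$E_\infty$-coalgebra]
By an \emph{$E_\infty$-coalgebra} we mean a complex $V$ together with chain maps $C(\W(f))\otimes V^{\otimes J}\to V^{\otimes I}$, for all $f:I\to J$, which are compatible with composition. The empty word over a bijection must act by permuting the factors, and any word must act as the tensor product of its subwords on the fibers.
\end{definition}

In arity $k$ this includes an equivariant chain map $C(\W(k))\otimes V\to V^{\otimes k}$. By Proposition~\ref{prop:contractible}, the complex $C(\W(k))$ is a free resolution of $\ZZ$ over $\ZZ[\mathbb S_k]$, as in the classical construction of Steenrod operations.

\subsection{The action on a polytope}
From now on $E$ is totally ordered, and $\xi_e$ denotes the $e$th coordinate. Given a word $W$ on $I$, replace each letter $S$ by the goals $(S,\xi_e)$, for $e\in E$ in increasing order, all solid or all floating according to $S$. The result is a program. Indeed, if a balanced vector $d$ is killed by its solid goals, then each function $i\mapsto\lambda_i\xi_e(d_i)$ is orthogonal to a spanning set of $\RR^I$. We obtain a cellular map
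\[\Phi_W:(\II^r)^E\times P\longrightarrow P^I\ ,\]
with one threshold for each floating letter \emph{and each coordinate}.

\begin{theorem}\label{thm:words}
The maps $\Phi_W$ have the following properties.
\begin{enumerate}
\item[(a)] Setting all the thresholds of a floating letter to $-\infty$, or all to $+\infty$, gives the map of the corresponding face of $W$.
\item[(b)] They are equivariant for bijections of $I$.
\item[(c)] If $W$ is a word on $J$ and $W'$ is a word over a surjection $I\to J$, then $\Phi_{W\circ W'}=\big(\prod_j\Phi_{W'_j}\big)\circ\Phi_W$.
\item[(d)] On chains, projecting to the factors indexed by $J\subset I$ amounts to intersecting all the letters with $J$.
\item[(e)] They commute with the inclusions of faces of $P$. If $P=P'\times P''$ along a partition $E=E'\sqcup E''$, with the induced orders, then $\Phi^P_W=\Phi^{P'}_W\times\Phi^{P''}_W$.
\end{enumerate}
\end{theorem}

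\begin{proof}
Properties (a), (b) and the first half of (e) follow from Definition~\ref{def:Phi}. The others are Propositions~\ref{prop:composition}, \ref{prop:counit} and~\ref{prop:product}.
\end{proof}

Let $W$ have $r$ floating letters, and let $e_1,\dots,e_r\in E$. Let $W(e_1,\dots,e_r)$ be the program in which solid letters are expanded as above, while the $a$th floating letter $S$ is replaced by the solid goals $(S,\xi_e)$ for $e<e_a$, followed by the floating goal $(S,\xi_{e_a})$.

\begin{corollary}\label{cor:Einfty}
For any polytope $P\subset\RR^E$, the operations
\[D_W(F)=\sum_{e_1,\dots,e_r\in E}\triangle_{W(e_1,\dots,e_r)}(F)\ ,\]
together with the augmentation for $I=\emptyset$, make $C(P)$ into an $E_\infty$-coalgebra. This structure is natural for inclusions of faces, so it is defined on any polytopal complex in $\RR^E$. Every bot-top diagonal of $P$ is of the form $D_{(\{2\})}$ in suitable coordinates.
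\end{corollary}

\begin{proof}
Let $\iota:C(\II)\to C(\II^E)$ send the two vertices to the two constant vertices. Let it send the edge to the edge path which raises the coordinates one at a time, in the order of $E$. This is an augmentation-preserving chain map, and $D_W$ is obtained from $C(\Phi_W)$ by applying $\iota$ to each floating letter. By (a), the $D_W$ define a chain map on $C(\W(I))\otimes C(P)$. Compatibility with composition is (c) for surjections, and it follows for all maps by (d). The last assertion is Example~\ref{ex:bottop}.
\end{proof}

\subsection{Associators and cup-$i$ coproducts}
Let $T$ be a planar rooted tree with $k$ leaves and vertices of arity at least two, whose internal edges are declared solid or floating. Such trees index the cells of the Boardman--Vogt resolution of the associative operad, which is the cubical subdivision of the associahedra \cite{BV,MS}. Visit the edges other than the root in depth-first order, from right to left, and record the set of leaves above each edge. With the leaves declared solid, this gives a word $W(T)$.

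\begin{corollary}\label{cor:Ainfty}
The operations $D_{W(T)}$ make $C(P)$ into a coalgebra over the chains on this operad. Thus the maps $\triangle_k=\sum_T\pm D_{W(T)}$ form an $A_\infty$-coalgebra extending the bot-top diagonal $\triangle_2$. Here $T$ ranges over the binary trees with $k$ leaves and all internal edges floating, and the sign orients each cube as the associahedron.
\end{corollary}

\begin{proof}
Contracting an edge deletes its letter. Grafting $T'$ onto the leaf $j$ of $T$ pulls back $W(T)$ and inserts $W(T')$ just after the solid letter $\{j\}$. The goals $(\{j\},\xi_e)$ force $d_j=0$, so Proposition~\ref{prop:composition} applies. For $k=2$ the word is $(\{2\},\{1\})$, and its second letter has no effect.
\end{proof}

In arity two there is a shorter formula. For $s\in\{+,0,-\}^E$, define a program $L(s)$ by reading $s$ in order. An entry $s_e=+$ gives the solid goal $(\{2\},\xi_e)$, and $s_e=-$ gives the solid goal $(\{1\},\xi_e)$. An entry $s_e=0$ gives the floating goal $(\{2\},\xi_e)$ followed by the solid goal $(\{1\},\xi_e)$. With equal masses, the balanced vectors are the pairs $(-u,u)$, and
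\begin{equation}\label{eq:sign}
(-u,u)\text{ is improving}\iff\text{the first non-zero coordinate $u_e$ of $u$ has sign }s_e\ .
\end{equation}
Let $A_i$ be the set of sign vectors with $i$ zeros in which a non-zero entry is $+$ exactly when it is preceded by an even number of zeros.

\begin{proposition}[Cup-$i$ coproducts]\label{prop:cupi}
Over $\mathbb F_2$, the maps $\triangle^{(i)}=\sum_{s\in A_i}\triangle_{L(s)}$ satisfy
\[\partial\triangle^{(i)}+\triangle^{(i)}\partial=(1+\mathrm{tw})\triangle^{(i-1)}\ ,\]
where $\mathrm{tw}$ exchanges the two factors.
\end{proposition}

\begin{proof}
Regard sign vectors as the cells of a cube, with $\partial(0)=(+)+(-)$. The faces of $L(s)$ define the same maps as the programs of the faces of $s$. By \eqref{eq:sign} and Theorem~\ref{thm:universal}, we have $\mathrm{tw}\,\triangle_{L(s)}=\triangle_{L(-s)}$. Let $a_i$ be the sum of the elements of $A_i$, and let $\bar a_i$ be the sum of their opposites. It remains to see that $\partial a_i=a_{i-1}+\bar a_{i-1}$. This follows by induction on $|E|$ from $a_i=(+)\otimes a_i+(0)\otimes\bar a_{i-1}$.
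\end{proof}

\section{The higher diagonals of the operahedra}

We now apply the preceding results to the operahedra. We show that all the maps $\Phi_W$ are morphisms of operads, and we express the universal formula in terms of nestings.

\subsection{The operad of weighted operahedra}
We recall \cite[Proposition 2.15]{LA} and its proof. Let $t$ be a planar tree whose vertices carry positive integer weights $\omega$, and order its set $E(t)$ of internal edges by traversing the tree. A \emph{nest} is a non-empty connected set of edges. The Loday realization $P_{(t,\omega)}\subset\RR^{E(t)}$ has its faces indexed by the nestings of $t$, which always include the trivial nest $E(t)$. The face of a nesting $\N$ has dimension $|E(t)|-|\N|$, and its tangent cone is
\begin{equation}\label{eq:cone}
\{u\mid u(E(t))=0,\ u(N)\geq0\text{ for all }N\in\N\},\qquad\text{where }u(N)=\sum_{e\in N}u_e\ .
\end{equation}
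The facet of a nest $N$ is \emph{equal} to
\[P_{(t/N,\overline\omega)}\times P_{(t(N),\widetilde\omega)}\subset\RR^{E(t)\setminus N}\times\RR^N\ .\]
Here $t(N)$ is the subtree spanned by $N$, the weight $\widetilde\omega$ is the restriction of $\omega$, and $\overline\omega$ gives the contracted vertex the total weight of $t(N)$. The order of $E(t)$ induces the orders on the edges of both trees.

The inclusions of these facets make the polytopes $P_{(t,\omega)}$, for trees with labeled vertices, into a colored operad $O$. A color is a pair formed by an arity and a weight. By \eqref{eq:cone}, the complex $C(P_{(t,\omega)})=C(P_t)$ does not depend on $\omega$. These complexes form the dg operad $\Oi$ whose algebras are non-symmetric homotopy operads \cite[Theorem 4.23]{LA}. The transition maps used there induce our identifications of chain complexes, since an augmented chain map preserving faces is unique.

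For a finite CW complex $X$ and a finite set $I$, put
\[(X\odot O)_{(t,\omega)}=X^{E(t)}\times P_{(t,\omega)}\qquad\text{and}\qquad O^I_{(t,\omega)}=(P_{(t,\omega)})^I\ .\]
Both are operads, because substitution of trees takes disjoint unions of edge sets. We write $X\odot\Oi$ and $\Oi^I$ for the corresponding dg operads, with components $C(X)^{\otimes E(t)}\otimes C(P_t)$ and $C(P_t)^{\otimes I}$.

\begin{theorem}\label{thm:main}
Let $W$ be a word on $I$ with $r$ floating letters.
\begin{enumerate}
\item The maps $\Phi_W$ form a cellular morphism of topological colored operads $\II^r\odot O\to O^I$.
\item They induce a morphism of dg operads $\II^r\odot\Oi\to\Oi^I$ over $\ZZ$, given on every cell by the universal formula of Theorem~\ref{thm:universal}.
\item As $W$ ranges over the cells of the contractible complexes $\W(I)$, these morphisms satisfy Properties \emph{(a)--(d)} of Theorem~\ref{thm:words}.
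\item For $W=(\{2\})$ and equal masses, they are the diagonals of \cite{LA}.
\end{enumerate}
\end{theorem}

\begin{proof}
Each partial composition of $O$ is the inclusion of a face which is a product along a partition of $E(t)$, with the induced orders. So (1) follows from Property (e), the labels of the vertices playing no role. By Theorem~\ref{thm:universal}(4), the induced chain maps do not depend on the weights, which gives (2). Point (3) is Theorem~\ref{thm:words} applied to each tree, and (4) is Example~\ref{ex:bottop}.
\end{proof}

The next statement shows that these morphisms are genuine homotopies of operad maps, over any ring.

\begin{proposition}
The operad $\II\odot\Oi$ is a cylinder for $\Oi$. That is, it is obtained from $\Oi\sqcup\Oi$ by freely attaching cells, and its projection to $\Oi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
A basis element is a nested tree with a cell of $\II$ on each edge. Assigning each edge to the smallest nest containing it shows that the underlying graded operad is free on the trivially nested trees with at least one edge. The generators with all edges at $-\infty$, or all at $+\infty$, generate the two copies of $\Oi$. The differential of a generator involves only smaller trees and lower-dimensional cells. The last assertion holds because $\II^{E(t)}$ is contractible.
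\end{proof}

\subsection{Universal formula for the operahedra}
Write $E=E(t)$, and take $E\neq\emptyset$. By Theorem~\ref{thm:universal} and \eqref{eq:cone}, a family of nestings $(\N_i)_{i\in I}$ occurs in $\triangle_L(P_t)$ exactly when two conditions hold:
\begin{itemize}
\item $\sum_i(|E|-|\N_i|)=|E|-1+r$, and
\item no improving vector $d$ has $d_i(E)=0$ and $d_i(N)\geq0$ for all $i\in I$ and $N\in\N_i$.
\end{itemize}
In arity two, the second condition becomes a comparison of cardinalities. For $s=(+,\dots,+)$, the following result is \cite[Theorem 3.16]{LA}. For general $s$ it describes all the cup-$i$ coproducts of Proposition~\ref{prop:cupi}.

\begin{proposition}
Let $s\in\{+,0,-\}^E$. Let $D(s)$ be the set of pairs $(A,B)$ of disjoint non-empty subsets of $E$, with $|A|=|B|$, such that $e=\min(A\cup B)$ satisfies either $e\in A$ and $s_e=+$, or $e\in B$ and $s_e=-$. A pair of nestings $(\N,\N')$ is efficient for $L(s)$ if and only if, for all $(A,B)\in D(s)$,
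\[\exists N\in\N,\ |N\cap A|>|N\cap B|\qquad\text{or}\qquad\exists N'\in\N',\ |N'\cap A|<|N'\cap B|\ .\]
\end{proposition}

\begin{proof}
The pair is not efficient exactly when some $u$ as in \eqref{eq:sign} has $u(E)=0$, $u(N)\leq0$ for $N\in\N$, and $u(N')\geq0$ for $N'\in\N'$. Let $e$ be the first non-zero coordinate of such a vector. Add the constraints $u_b=0$ for $b<e$ and $-1\leq u_b\leq1$ for all $b$. The incidence matrix of a union of two laminar families is totally unimodular \cite[Theorem 41.11]{Sch}, so the resulting polytope has integer vertices. A vertex maximizing $s_eu_e$ is of the form $\mathbf 1_A-\mathbf 1_B$ with $(A,B)\in D(s)$, and this pair violates the condition. Conversely, a pair violating the condition gives such a vector $u=\mathbf 1_A-\mathbf 1_B$.
\end{proof}

\section{Coherent tensor product of homotopy operads}

In this section we turn Theorem~\ref{thm:main} into families of homotopy operad structures on tensor products. We then make the construction equivariant.

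\subsection{Non-symmetric operads}
Let $\Omega_r=\ZZ[\tau_1,\dots,\tau_r,d\tau_1,\dots,d\tau_r]$ be the algebra of polynomial forms on the $r$-cube, with $d\tau_a$ in degree $-1$. The Whitney forms of the interval give a cycle of degree zero
\[\gamma(\tau)=(1-\tau)\otimes[-\infty]+\tau\otimes[+\infty]+d\tau\otimes[\,\II\,]\ \in\ \Omega_1\otimes C(\II)\ .\]
Let $\gamma_E\in\Omega_r\otimes C((\II^r)^E)$ be the product of one factor $\gamma(\tau_a)$ for each pair $(a,e)\in\{1,\dots,r\}\times E$. For a face $F$ of $P_t$, put
\[\triangle_W(F)=(1\otimes C(\Phi_W))(\gamma_{E(t)}\otimes F)\ .\]

\begin{corollary}[Coherent tensor product]\label{cor:tensor}
Each $\triangle_W:\Oi\to\Omega_r\otimes\Oi^I$ is a morphism of dg operads. Hence, for any homotopy operads $(\mathcal P_i)_{i\in I}$, the word $W$ defines an $\Omega_r$-linear homotopy operad structure on $\Omega_r\otimes\bigotimes_i\mathcal P_i$, natural for strict morphisms. These structures satisfy \emph{(b)--(d)}, and setting $\tau_a=0$ or $\tau_a=1$ gives the structures of the faces of $W$.
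\end{corollary}

\begin{proof}
Since $\Omega_r$ is commutative and $\gamma$ has degree zero, we have $\gamma_{E'\sqcup E''}=\gamma_{E'}\gamma_{E''}$. So $F\mapsto\gamma_{E(t)}\otimes F$ is a morphism of dg operads $\Oi\to\Omega_r\otimes(\II^r\odot\Oi)$, and we compose it with that of Theorem~\ref{thm:main}. The identities are inherited, because $\gamma(0)=[-\infty]$, $\gamma(1)=[+\infty]$, and $\gamma$ has augmentation $1$.
\end{proof}

In characteristic zero, such a structure is an $r$-cube in the Maurer--Cartan space of homotopy operad structures on $\bigotimes_i\mathcal P_i$. Restricting to linear trees gives the same statement for $A_\infty$-algebras.

\begin{example}[Symmetry and associator]
Write $\triangle=\triangle_{(\{2\})}$. The word $(\widetilde{\{2\}},\{1\})$ is a homotopy from $\mathrm{tw}\,\triangle$ to $\triangle$. The word $(\widetilde{\{2,3\}},\{3\},\{2\})$ is a homotopy from $(\triangle\otimes1)\triangle$ to $(1\otimes\triangle)\triangle$. Indeed, its two faces act as $(\{3\},\{2\})$ and $(\{2,3\},\{3\})$, and we apply (c). The pentagon is filled by the five squares $W(T)$ of Corollary~\ref{cor:Ainfty}. Every other coherence diagram is filled by the explicit contraction of Proposition~\ref{prop:contractible}.
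\end{example}

\subsection{Symmetric, cyclic and modular operads}
So far we have used an order on $E$, which is not invariant under the automorphisms of a tree or a graph. A \emph{signed order} on $E$ is a total order together with a sign for each element. Given one, we may expand a letter $S$ into the goals $(S,\pm\xi_e)$, in that order and with those signs. Let $\Phi^{\mathrm{sym}}_W$ be the average of the resulting chain maps, each letter receiving an independent uniform signed order. For $W=(\{2\})$ and $|E|=n$, this is
\[\triangle^{\mathrm{sym}}=\frac1{2^n\,n!}\sum_{\rho}\triangle_\rho\ ,\]
where $\triangle_\rho$ is the lexicographic bot-top diagonal of the signed order $\rho$.

For a connected graph $\Gamma$ with edge set $E$, let $P_\Gamma\subset\RR^E$ be the Minkowski sum of the coordinate simplices of its nests. This is the graph-associahedron of the line graph of $\Gamma$ \cite{Po}. Minimizing $u(N)$ on each summand shows that the facet of a nest $N$ has the normal fan of $P_{\Gamma/N}\times P_N\subset\RR^{E\setminus N}\times\RR^N$.

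The complexes $C(P_\Gamma)\otimes\QQ$ thus carry substitution maps and an action of the isomorphisms of graphs. Algebras over this structure are symmetric operads up to homotopy when $\Gamma$ ranges over rooted trees \cite{VdL}. They are cyclic operads up to homotopy for unrooted trees, and the weak modular operads of B.~Ward \cite{Wa} for modular graphs. Cocommutative diagonals of the associahedra were known to exist in characteristic zero by an inductive argument \cite[Remark 3.5]{AT}. The following one is explicit, and applies to all graphs.

\begin{theorem}\label{thm:sym}
Over $\QQ$, the chain maps $\Phi^{\mathrm{sym}}_W$ satisfy \emph{(a)--(e)} for all polytopes and commute with all permutations of coordinates. The diagonal $\triangle^{\mathrm{sym}}$ is strictly cocommutative. It therefore defines a commutative tensor product of symmetric, cyclic and modular operads up to homotopy, for which Corollary~\ref{cor:tensor} holds with the maps $\Phi^{\mathrm{sym}}_W$.
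\end{theorem}

\begin{proof}
The propositions of Section~1 hold for arbitrary goals. So (a)--(e) hold for each choice of signed orders, provided that letters keep their signed orders, which are restricted to $E'$ and $E''$ in (e).

Properties (a), (b) and (d) are linear, so they pass to the average. Property (c) passes to the average because distinct letters receive independent signed orders. Property (e) does too, because the restrictions of a uniform signed order to $E'$ and $E''$ are uniform and independent. The uniform measure is invariant under permutations of $E$, which gives equivariance.

On balanced vectors for two equal masses, the goals $(\{1\},\xi)$ and $(\{2\},-\xi)$ coincide. Exchanging the two factors thus reverses all the signs of $\rho$, and fixes the average.

By (e) and Theorem~\ref{thm:universal}(4), the maps $\Phi^{\mathrm{sym}}_W$ commute with the substitution of graphs, and they commute with isomorphisms by equivariance. The proof of Corollary~\ref{cor:tensor} then applies, since $\gamma_E$ is invariant under permutations of $E$.
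\end{proof}

We conclude by showing that the denominators cannot be avoided. The permutahedron in $\RR^p$ is the polytope of a rooted tree with $p$ identical children, which the cyclic group permutes.

\begin{proposition}\label{prop:primes}
Let $R$ be a commutative ring, let $p$ be a prime, and let $P\subset\RR^p$ be the permutahedron. Suppose that $C(P)\otimes R$ has a diagonal $\triangle$ which preserves the augmentation, sends each face $F$ into the chains of $F\times F$, and commutes with the cyclic permutation of the coordinates. Then $p$ is invertible in $R$.
\end{proposition}

\begin{proof}
Applying the augmentation to the first factor of $\triangle$ gives an augmented chain map which preserves faces. It is the identity, by induction on the dimension. So the coefficients of the terms $v\otimes P$ in $\triangle(P)$, for $v$ a vertex, add up to $1$. The cyclic group acts on the generator $P$ by a sign and permutes the vertices freely. These coefficients are therefore constant on orbits of size $p$, and their sum is a multiple of $p$.
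\end{proof}

\end{document}
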